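\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\An}{\mathbf{A}}
\newcommand{\rf}{\mathfrak{R}_f}
\newcommand{\dq}{\delta_q}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}
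\title[Superelliptic Jacobians in positive characteristic]{Endomorphism algebras of superelliptic Jacobians in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\noindent Let $K$ be a field of characteristic $\ell>0$, with algebraic
closure $\bar K$. For an abelian variety $X$ over $K$, the ring
$\End(X)$ consists of the endomorphisms defined over $\bar K$, and
$\End^0(X)=\End(X)\otimes\QQ$.

Fix a prime $p\neq\ell$, a power $q=p^r$, and a separable polynomial
$f\in K[x]$ of degree $n\geq5$. Its Galois group $\Gal(f)$ permutes its
set of roots $\rf$. The smooth projective curve $C_{f,q}$ with affine
equation $y^q=f(x)$ has the automorphism $\dq(x,y)=(x,\zeta_qy)$, which
generates a subalgebra
\[ \QQ[\dq]\cong\prod_{i=1}^r\QQ(\zeta_{p^i}) \]
of the endomorphism algebra of the Jacobian $J(C_{f,q})$. In
characteristic zero, Zarhin \cite{Z05,Z23} and Xue \cite[Theorem
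1.1]{Xue} showed that this is the whole algebra when $\Gal(f)$ is
$\mathbf S_n$ or $\An_n$. We extend their theorem to positive
characteristic.

\begin{thm}\label{thm:main}
For every $n\geq5$ there is a number $\ell_0(n)$, independent of $p$,
$q$, $K$ and $f$, with the following property. Suppose that $\Gal(f)$ is
$\mathbf S_n$ or $\An_n$, and that one of these conditions holds:
\begin{enumerate}
\item[(i)] $p=2$ and $(n,\ell)\neq(5,3),(6,3)$;
\item[(ii)] $p$ is odd and $\ell\equiv1\pmod q$;
\item[(iii)] $\ell>\ell_0(n)$, and $n\geq8$ if $p=3$.
\end{enumerate}
Then $\End^0(J(C_{f,q}))=\QQ[\dq]\cong\prod_{i=1}^r\QQ(\zeta_{p^i})$.
\end{thm}

Part (iii) is not a formal consequence of the theorem in characteristic
zero. In fact, for $p=3$ and $n=5,6$ the conclusion fails in infinitely
many characteristics.

\begin{thm}\label{thm:ex}
Let $n=5$ or $6$. Suppose that $(q,\ell)=(2,3)$, or that $q=3$ and
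$\ell$ is an odd prime with $\ell\equiv2\pmod3$. Then there are a field
$K$ of characteristic $\ell$ and $f\in K[x]$ of degree $n$ such that
$\Gal(f)=\An_n$ and $\End^0(J(C_{f,q}))$ is not commutative.
\end{thm}

\begin{rem}
The closest earlier results are Zarhin's. The case $q=2$ of (i) is the
theorem of \cite{Z04}, which we use. For odd $p$ he obtained the
conclusion in \cite{Zord}, assuming that $J(C_{f,q})$ is
\emph{ordinary}, that $p\nmid n$ or $q\mid n$, and that
$(n,q)\neq(5,5)$. In the notation of Section 2, ordinariness gives
$n_{\ell i}=n_i$ for all $i$, hence $\ell\equiv1\pmod q$ by Lemma
\ref{lem:num}. So (ii) contains that result. For odd $q=p$ dividing
$n\geq9$, he showed in \cite{Z02} that $\ZZ[\zeta_p]$ is a maximal
commutative subring of the endomorphism ring.
\end{rem}

\begin{rem}
For $p=2$ the two theorems give a complete answer. For odd $p$ they do
not. Our proof gives no value for $\ell_0(n)$, and it leaves open the
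primes $\ell\leq\ell_0(n)$ not covered by (ii) or by Section 6. We also
do not decide the case $(n,p)=(7,3)$. There, for large $\ell$, the
conclusion can fail only if $J(C_{f,3})$ is supersingular (Remark
\ref{rem:seven}).
\end{rem}

\begin{rem}\label{rem:field}
The group $\An_n$ is simple and nonabelian, so it survives the passage to
the maximal solvable extension of $K$. In Sections 2--5 we therefore
assume that $\Gal(f)=\An_n$ and that $K$ has no nontrivial abelian
extension. Thus $K\supset\bar\FF_\ell$, and every continuous character of
the absolute Galois group $\Gal(K)$ is trivial.
\end{rem}

Section 2 collects facts about the new part $J^{(f,q)}$ of the Jacobian.
In Section 3 we use its Tate module to list the ways in which it could
have extra endomorphisms. Section 4 limits how special the Hodge
filtration can be in large characteristic. Section 5 shows that extra
endomorphisms would violate these limits, and proves Theorem
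\ref{thm:main}. Theorem \ref{thm:ex} is proved in Section 6.

The study of endomorphisms through $(1-\zeta_q)$-torsion is Zarhin's
method. The idea of applying the Ax--Schanuel theorem to conditions that
come from Frobenius was used by Urbanik and Yang \cite{UY} for
supersingular loci. The change of signature in Section 6 is related to
the exotic Hecke correspondences of Xiao and Zhu \cite{XZ}, and such a
change appears in the work of Broe and Jiang \cite{BJ}.

\section{Preliminaries}
Put $E=\QQ(\zeta_q)$, $\O=\ZZ[\zeta_q]$ and $\lambda=(1-\zeta_q)\O$. The
cover $C_{f,q}\to C_{f,q/p}$ is ramified and cyclic of degree $p$, so
$J(C_{f,q/p})$ embeds in $J(C_{f,q})$. Let $X=J^{(f,q)}$ be the
complementary abelian subvariety. Then $\O$ acts on $X$ through $\dq$,
and $J(C_{f,q})$ is $K$-isogenous to $\prod_{i=1}^rJ^{(f,p^i)}$. The
induced polarization $\psi$ of $X$ has kernel $J(C_{f,q/p})[p]$, and its
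Rosati involution $\dagger$ is complex conjugation on $E$. The centralizer
$D$ of $E$ in $\End^0(X)$ is $\dagger$-stable, hence semisimple.

Assume $q>2$. Put $h=n-1$ if $q\nmid n$, and $h=n-2$ if $q\mid n$. In the
second case we move one root to infinity. After an affine substitution,
the curve over $\bar K$ becomes
\[ y^q=f_z(x):=x(x-1)\prod_{j=1}^{h-1}(x-z_j),\qquad q\nmid h+1. \]
Here $z$ lies in the smooth affine scheme $\cM=\cM_{0,h+2}$, of relative
dimension $h-1$ over $\ZZ$. Let $I=\{0<i<q: p\nmid i\}$, identified with
$(\ZZ/q\ZZ)^\times=\Gal(E/\QQ)$. For $i\in I$ let
$H_i\subset H^1_{\rm dR}(X)$ be the $\zeta_q^{-i}$-eigenspace of $\dq$.
It has dimension $h$. Its Hodge subspace $\Omega_i$ has the basis
$x^a\,dx/y^i$, $0\leq a<n_i$ (cf.\ \cite[Proposition 2.2]{Xue}), where
\[ n_i=[(h+1)i/q],\qquad n_i+n_{-i}=h. \]
We put $\Sigma=\frac12\sum_{i\in I}n_in_{-i}$.

\begin{lem}\label{lem:num}
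Let $q$ be odd.
\begin{enumerate}
\item[(i)] There is an absolute constant $c_0>0$ such that, for each
$\sigma\neq1$ in $I$, at least $c_0\varphi(q)$ indices satisfy
$0<|n_i-n_{\sigma i}|<h$. In particular, taking $\sigma=-1$, at least
$c_0\varphi(q)$ indices satisfy $n_i\notin\{0,h/2,h\}$.
\item[(ii)] If $q\geq7$, then $\Sigma>3(h-2)$. If $q=5$, $n\geq6$, or
$q=3$, $n\geq10$, then $\Sigma>2(h-2)$. If $(n,q)=(5,5)$, $(7,3)$,
$(8,3)$ or $(9,3)$, then $\Sigma=2(h-2)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $h=3$, then $n=q=5$ and $n_i=i-1$, so $i=2$ works. Let $h\geq4$.
It suffices that the fractional parts of $i/q$ and $\sigma i/q$ be at a
distance between $1/5$ and $3/5$. Modulo $1$, their difference
$(\sigma-1)i/q$ runs uniformly through the reduced fractions with a
certain denominator $q'>1$ dividing $q$. If $q'\geq5$, the proportion of
these fractions in $[2/5,3/5]$ is positive and tends to $1/5$ as
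$q'\to\infty$. If $q'=3$, take the $i<2q/3$ with
$(\sigma-1)i/q\equiv1/3$.

(ii) Each $i<q/2$ with $n_i>0$ contributes at least $h-1$ to $\Sigma$. If
$q\geq11$, there are three such $i$ in $(q/5,q/2)$. If $h+1>q$, every
$n_i$ is positive. For $q\geq5$ this leaves
$(q,h)=(5,3)$, $(7,4)$, $(7,5)$, $(9,4)$, $(9,5)$, $(9,6)$, $(9,7)$, where
$\Sigma=2,7,10,7,10,14,18$. For $q=3$ we have $\Sigma=8,10,10$ when
$n=7,8,9$, and $\Sigma\geq3(h-3)$ when $n\geq10$.
\end{proof}

Let $W$ be the heart of $\FF_p^{\rf}$, that is, the image of the functions
with sum zero in $\FF_p^{\rf}/\FF_p\mathbf 1$. It is an absolutely simple
self-dual $\An_n$-module \cite{Mor}.

\begin{lem}\label{lem:tors}
The Galois module $X[\lambda]$ is isomorphic to
$\FF_p^{\rf}/\FF_p\mathbf 1$ if $q\nmid n$, and to $W$ if $q\mid n$. This
includes $q=2$. Its $\An_n$-endomorphisms are scalars, and every invariant
bilinear form on it is symmetric.
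\end{lem}
\begin{proof}
In characteristic zero the description is in \cite{Z05} and \cite[Lemma
3.2 and Proposition 3.4]{Xue}. It passes to characteristic $\ell$, because
$X[\lambda]$ is finite \'etale over the normal connected
$\O[1/p]$-scheme of separable polynomials of degree $n$. The assertion on
endomorphisms follows from absolute simplicity, or from \cite[Lemma
3.7]{Xue}. The invariant forms on $\FF_p^{\rf}$ are symmetric by double
transitivity. Those on $W$ are multiples of the standard form.
\end{proof}

Let $L$ be a finite separable extension of $\bar\FF_\ell(z)$ over which all
endomorphisms of $X$ are defined. Let $R$ be a Cohen ring of $L$, with a
lift of Frobenius and with valuation $v$. We use the following standard
properties of the Dieudonn\'e module $M=\bigoplus_{i\in I}M_i$ of $X$ over
$R$, with its Frobenius $\Fr$ and its connection $\nabla$ \cite{BBM,Katz}.
\begin{enumerate}
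\item[(D1)] $M_i/\ell M_i=H_i$, with the Gauss--Manin connection.
\item[(D2)] Let $e_1,\dots,e_h$ be a basis of $M_i$ whose reduction
contains a basis of $\Omega_i$. Put $\epsilon_k=1$ if $\bar e_k\in\Omega_i$
and $\epsilon_k=0$ otherwise. Then the $\ell^{-\epsilon_k}\Fr e_k$ form a
basis of $M_{\ell i}$.
\item[(D3)] $\End^0(X)\otimes\QQ_\ell$ acts on $M[1/\ell]$, commuting with
$\Fr$ and $\nabla$.
\item[(D4)] $\psi$ gives perfect horizontal pairings between $M_i$ and
$M_{-i}$, for which $\Omega_{-i}=\Omega_i^\perp$. The element
$\psi(\Fr x,\Fr y)$ is $\ell$ times the Frobenius twist of $\psi(x,y)$.
\end{enumerate}

\section{The Galois action on the Tate module}
In this section $K$ may also have characteristic zero, still with no
nontrivial abelian extension. The $p$-adic Tate module $T$ of $X$ is free
of rank $h$ over $\O_\lambda$, and $T/\lambda T\cong X[\lambda]$. Put
$V=T\otimes\QQ$ and $\bar V=V\otimes_{E_\lambda}\bar\QQ_p$.

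The image $\Gamma$ of $\Gal(K)$ in $\Aut(T)$ is a topologically perfect
extension of $\An_n$ by a pro-$p$ group $P$. Hence it acts trivially on
every set of fewer than $n$ elements. It preserves $\psi$, and
$\End_\Gamma(V)=E_\lambda$ by Lemma \ref{lem:tors}. Choose $g\in\Gamma$ as
follows: for odd $p$, an involution lifting a double transposition; for
$p=2$, an element of order $3$ lifting a $3$-cycle. Then $g-1$ has rank
$2$ on $V$. The conjugates of $g$ generate $\Gamma$ topologically, since
the quotient by them is a perfect pro-$p$ group.

\begin{lem}\label{lem:alg}
A semisimple subalgebra of $\End(\bar V)$ normalized by $\Gamma$ is a
matrix algebra of degree $d$, where $d=1$, $d=h$, or $(d,h)=(2,4)$.
\end{lem}
\begin{proof}
The minimal central idempotents number at most $h<n$, so $\Gamma$ fixes
them, and there is only one. The subalgebra and its commutant thus give a
decomposition $\bar V=V_1\otimes V_2$ preserved by $\Gamma$. Suppose
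$2\leq\dim V_1\leq\dim V_2$, and write $g=g_1\otimes g_2$. If $g_1$ were a
scalar, $\Gamma$ would centralize $\End(V_1)$. So $g_1$ has two distinct
eigenvalues, and then $g-1$ has rank at least $\dim V_2$. Hence
$\dim V_2=2$.
\end{proof}

\begin{prop}\label{prop:cases}
If $\End^0(X)\neq E$, then one of the following holds.
\begin{enumerate}
\item[(A)] $D$ is central simple of degree $h$ over $E$, and $\Gamma$ is a
finite subgroup of $D^\times$ that spans $D$.
\item[(B)] $n=5$, $q=5^r\geq25$, and $D$ is a quaternion algebra over $E$
spanned by a group of order $120$. Each of $0,\dots,4$ occurs
$\varphi(q)/5$ times among the $n_i$.
\item[(C)] $D=E$, and there are $\sigma\in I$ of prime order and an
invertible $u\in\End^0(X)$ that commutes with $\Gamma$ and satisfies
$ue=\sigma(e)u$ for all $e\in E$.
\end{enumerate}
\end{prop}
\begin{proof}
The algebra $D\otimes_EE_\lambda$ embeds in $\End(V)$, and $\Gamma$ acts on
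$D$ through a finite group. By Lemma \ref{lem:alg}, $D$ is central simple
over $E$ of some degree $d$.

If $d=h$, the kernel of this action consists of scalars of determinant
$1$, so $\Gamma$ is finite. By Skolem--Noether,
$\Gamma\subset E_\lambda^\times D^\times$. Taking commutators gives
$\Gamma\subset D^\times$. It spans $D$ because
$\End_\Gamma(V)=E_\lambda$.

If $(d,h)=(2,4)$, the image of $\Gamma$ in $D^\times/E^\times$ is a
nontrivial finite perfect subgroup of $\mathrm{PGL}_2(\CC)$. It is
therefore $\An_5$, and $n=5$. The trace on $D$ of an element of order $5$
shows that $\sqrt5\in E$. So $p=5$, and $q\neq5$ because $h=4$. The
commutator subgroup of the preimage of $\An_5$ in $D^\times$ is the binary
icosahedral group. This gives (B).

If $d=1$, the center of $\End^0(X)$ is a proper subfield of $E$. Choose
$\sigma$ of prime order fixing it. Skolem--Noether gives $u$, unique up to
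$E^\times$. The group $\Gal(K)$ acts on the line $Eu$ by a character, which
is trivial.
\end{proof}

\begin{rem}\label{rem:parity}
Suppose $\ell\neq2$ and $\O$ has only one prime above $2$. For
Galois-stable $\O\otimes\ZZ_2$-lattices $\Lambda,\Lambda'$ in the rational
$2$-adic Tate module, let $m_S(\Lambda':\Lambda)$ be the multiplicity of a
simple module $S$ in the virtual module $\Lambda'/\Lambda$. Let
$\Lambda^\vee$ be the dual lattice for $\psi$. If $\Lambda'\subset\Lambda$,
then $\Lambda'^\vee/\Lambda^\vee$ is the conjugate dual of
$\Lambda/\Lambda'$. So if $S$ is isomorphic to its conjugate dual, the
parity of $m_S(\Lambda^\vee:\Lambda)$ does not depend on $\Lambda$.
\end{rem}

\begin{lem}\label{lem:two}
Let $p=2$, and let $\sigma\in I$ have order $2$. No $\sigma$-semilinear
bijection of $V$ commutes with $\Gamma$.
\end{lem}
\begin{proof}
We have $T^\vee/T\cong J(C_{f,q/2})[2]$. By Lemma \ref{lem:tors}, $W$
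occurs $2^{i-1}$ times in $J^{(f,2^i)}[2]$. Hence $m_W(T^\vee:T)=q/2-1$,
which is odd.

Suppose that $u$ is such a bijection. The $\ZZ_2$-span of $\Gamma$ in
$\End(T)$ maps onto $\End(W)$ or $\End(W)\times\FF_2$, with topologically
nilpotent kernel. So it contains an idempotent of rank one, and $u$
preserves a line. After scaling, $u$ fixes a nonzero vector. Then the
scalar $u^2$ is $1$. By Galois descent, $V=V_0\otimes_FE_\lambda$ as a
$\Gamma$-module, where $F=E_\lambda^\sigma$.

Write $\psi=\Tr_{E_\lambda/\QQ_2}\circ\phi$ with $\phi$ skew-Hermitian.
The invariant sesquilinear forms on $V$ make up a line, so $\phi=c\phi_0$
with $\phi_0$ taking values in $F$ on $V_0$. If complex conjugation is
trivial on $F$, then $\phi_0$ is symmetric or alternating on $V_0$.
Otherwise we can normalize $\phi_0(x,x)=1$ for some $x\in V_0$. In both
cases $\bar c=\pm c$. Thus $c$ or $c\sqrt{-1}$ lies in the fixed field of
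conjugation, and $c$ has even $\lambda$-adic valuation.

The different of $E_\lambda$ is generated by $q/2$, and $E_\lambda/F$ is
ramified of degree $2$. So if $\Lambda=\Lambda_0\otimes\O_\lambda$ for a
stable lattice $\Lambda_0\subset V_0$, then
$\Lambda^\vee=\Lambda_1\otimes\O_\lambda$ for another one. Therefore
$m_W(\Lambda^\vee:\Lambda)$ is even, contradicting Remark
\ref{rem:parity}.
\end{proof}

\begin{prop}\label{prop:finite}
Suppose that {\rm(A)} holds and $\ell\neq2$.
\begin{enumerate}
\item[(i)] If $p=2$, then $(n,q)=(5,4)$, and a $2$-subgroup of $\Gamma$
spans $D$.
\item[(ii)] $(n,q)$ is not $(5,5)$, $(8,3)$ or $(9,3)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z\subset P$ be the group of scalars in $\Gamma$. Suppose $P\neq Z$,
and let $Q/Z\subset P/Z$ be a minimal normal subgroup of $\Gamma/Z$. It is
elementary abelian. By Lemma \ref{lem:alg}, the center of $Q$ is $Z$, and
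$Q$ spans a matrix algebra of degree $d$ with $d^2=|Q/Z|$. We cannot have
$d=2$, since $\Gamma$ would act trivially on $Q/Z$. So $Q$ spans $D$, and
$h$ is a power of $p$.

(i) Suppose $P\neq Z$. The element $g$ acts nontrivially on $Q/Z$, so it
has at most $h^2/4$ fixed points there. Computing its trace on $\End(V)$ in
the basis given by $Q/Z$, we get $(h-3)^2\leq h^2/4$. Hence $h=4$ and
$n=5$.

The group $\tilde Q=\{x\in\bar\QQ_2^\times Q:x^2=\pm1\}$ is normalized by
$\Gamma$. In a suitable basis it is generated by $\sqrt{-1}$ and the tensor
products of two Pauli matrices. Let $\tau$ be an automorphism of
$\bar\QQ_2$ fixing $\sqrt{-1}$. For $\gamma\in\Gamma$, the matrix
$\gamma^{-1}\tau(\gamma)$ centralizes $\tilde Q$, so it is a scalar. These
scalars form a character of $\Gamma$, so they equal $1$. The character of
$V$ thus has values in $\QQ_2(\sqrt{-1})$. If $q\geq8$, it is fixed by
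$\sigma=1+q/2$, contrary to Lemma \ref{lem:two}.

Suppose $P=Z$. Then $\Gamma$ is $\An_n$ or its double cover, and $V$ is
faithful and irreducible of degree $n-1$, or of degree $n-2$ with
$4\mid n$. The representations of such small degree are known
\cite[\S5.3]{KL}, \cite{Atlas}. They are the standard one of $\An_n$, its
twist by an outer automorphism for $n=6$, and those of $2.\An_5$ in degree
$4$ and $2.\An_9$ in degree $8$. All have rational characters, again
contrary to Lemma \ref{lem:two}.

(ii) Here $h=3,7,7$ is not a power of $p$, so $P=Z$. The Schur multiplier
has order $2$, so $\Gamma=\An_n$. The group $\An_9$ has no irreducible
representation of degree $7$. In the other two cases $2$ is inert in $E$.
The group $\Gal(K)$ acts on the rational $2$-adic Tate module through
$\Gamma\subset D^\times$, since the two actions differ by a character.

This module is spanned by a root lattice $\Lambda$, of type $H_3$ over
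$\ZZ[(1+\sqrt5)/2]$ or of type $A_7$. The Hermitian form attached to $\psi$
is a multiple of the standard one, by a scalar of some valuation $k$. The
discriminant of the standard form has valuation $1$ or $3$. Modulo $2$, the
lattice has one trivial factor and one self-dual factor $S$ of dimension
$h-1$. So $m_S(\Lambda^\vee:\Lambda)=k$, while the trivial module has
multiplicity $k+1$ or $k+3$. Both must be even by Remark
\ref{rem:parity}, because the $2$-adic Tate module is self-dual. This is
impossible.
\end{proof}

\section{Horizontal subspaces in large characteristic}
Throughout this section $q$ is odd. To let $q$ vary, we put the spaces
$H_i$ into one family. Let $B\subset\mathbb P^1_{\cM}$ consist of $\infty$
and the roots of $f_z$. For $0\leq a\leq h$, let $\cH_{a,\mu}$ be the first
relative hypercohomology of the complex
\[ d+\mu\,df_z/f_z:\ \O(-(a+1)\infty)\longrightarrow
   \Omega^1(\log B)(-(a+1)\infty) \]
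over $\cM\times\operatorname{Spec}\ZZ[\mu]$. It is an extension of the free
module $H^1(\O(-a-1))$ of rank $a$ by the free module $H^0(\O(h-a-1))$ of
rank $h-a$. It commutes with base change and carries a Gauss--Manin
connection.

At $a=n_{-i}$ and $\mu=(q-i)/q$, the complex is the $y^{q-i}$-component of
the de Rham complex of the curve. So we recover $H_i\supset\Omega_i$. For
irrational $\mu\in\CC$, we get the cohomology of the rank one local system
defined by $f_z^\mu$. Its projective monodromy is the reduced Burau
representation, whose matrix entries are Laurent polynomials in
$e^{2\pi\sqrt{-1}\mu}$.

Hodge groups of superelliptic Jacobians were computed under numerical
restrictions in \cite{XueZ}. The next proof determines the part that we
need, without such restrictions.

\begin{prop}\label{prop:mono}
Let $\cV\to\cM_\CC$ be a nonconstant morphism from a smooth connected
variety. Suppose that its image contains the point attached to a polynomial
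of degree $n$ with Galois group $\An_n$ over a subfield of $\CC$. Then the
monodromy of $\bigoplus_{k=1}^t\cH_{a_k,\mu_k}$ on $\cV$ is Zariski dense in
$\mathrm{PGL}_h^t$ in each of these cases:
\begin{enumerate}
\item[(i)] the summands are the $H_{i_k}$, with the $i_k\in I$ distinct up
to sign;
\item[(ii)] $h=n-1$, and the $e^{2\pi\sqrt{-1}\mu_k}$ are algebraically
independent.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $X$ be the fiber at the given point. Then $\End^0(X)=E$. Indeed,
the action on differentials would give $h\mid n_i$, $2\mid n_i$ or
$n_i=n_{\sigma i}$ for all $i$ in the three cases of Proposition
\ref{prop:cases}, and each is false.

Let $\mathfrak g$ be the derived Lie algebra of the Mumford--Tate group. The
$H_i$ are irreducible $\mathfrak g$-modules, permuted transitively by
$\Aut(\CC)$. After identifying coefficient fields, we may regard $\bar V$ as
one of them. Hodge classes on abelian varieties are absolute \cite{Del}, so
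$\Gamma$ normalizes the image $\mathfrak g'$ of $\mathfrak g$ in
$\End(\bar V)$. It preserves each simple factor, as there are fewer than
$n$ of them. By Lemma \ref{lem:alg}, $\mathfrak g'$ is simple or is
$\mathfrak{so}_4$.

By Lemma \ref{lem:num}(i), the Hodge decomposition of some $H_i$ gives a
semisimple element of $\mathfrak g'$ with exactly two eigenvalues, of
unequal multiplicities. This excludes $\mathfrak{so}_4$. For simple Lie
algebras the irreducible representations with such an element are listed
in \cite[\S4]{Pink}. They are the standard representation of
$\mathfrak{sl}_h$, its dual, and $\bigwedge^k$ of the standard
representation of $\mathfrak{sl}_m$ with $m\geq5$ and $2\leq k\leq m-2$. In
the last case the perfect group $\Gamma$ acts by inner automorphisms, so
$g=\bigwedge^kg_0$ with $g_0$ not a scalar. Then $g-1$ has rank at least
$\binom{m-2}{k-1}\geq3$, a contradiction. So
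$\mathfrak g'=\mathfrak{sl}_h$.

If $H_i\cong H_{\sigma i}$ as $\mathfrak g$-modules for one $i$, this holds
for all $i$. Comparing Hodge decompositions then gives
$|n_i-n_{\sigma i}|\in\{0,h\}$ for all $i$, so $\sigma=1$. By Goursat's
lemma, $\mathfrak g_\CC=\prod_{i<q/2}\mathfrak{sl}(H_i)$. Thus the derived
Mumford--Tate group of $X$ is the restriction of scalars of the full special
unitary group, which is almost simple over $\QQ$. The same then holds at a
very general point of $\cV$.

The connected monodromy group is normal in this group \cite[Theorem
1]{Andre}. It remains to see that it is not trivial, and for this it suffices
that the period map be nonconstant. If $0<n_i<h$, the products
$\Omega_i\cdot\Omega_{-i}$ span the forms $x^a\,dx^2/f_z$ with
$0\leq a\leq h-2$. These span the cotangent space of $\cM$, so the period
map is an immersion on $\cM$.

(ii) By (i), applied to a large prime $q$, the image is dense for some
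values of the $t$ Burau parameters. Density means that, for each degree,
finitely many elements of $\pi_1(\cV)$ impose independent conditions on the
regular functions of at most that degree. This is the nonvanishing of a
Laurent polynomial over $\QQ$ in the parameters. It therefore holds at
algebraically independent values.
\end{proof}

The next lemma is a form of the Ax--Schanuel theorem of Bl\'azquez-Sanz,
Casale, Freitag and Nagloo \cite[Theorem A]{BCFN}. We give their argument,
which goes back to Ax, in the language of differential fields.

\begin{lem}\label{lem:ax}
Let $(\LL,\partial)$ be a differential field of characteristic zero with
algebraically closed field of constants $C$. Let $G$ be a semisimple group
over $C$, and $d-A$ an integrable $G$-connection on $\cM_C$. Suppose that
$z\in\cM(\LL)$ and $Y\in G(\LL)$ satisfy $\partial z\neq0$ and
$\partial Y=A(\partial z)Y$. If $\trdeg_CC(z,Y)\leq\dim G$, then
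$\theta=Y^{-1}(dY-AY)$ takes its values in the Lie algebra of a proper
algebraic subgroup of $G$.
\end{lem}
\begin{proof}
We have $d\theta+\theta\wedge\theta=0$ and $\theta(\partial)=0$. So the Lie
derivative along $\partial$ kills the $\dim G$ coordinates of $\theta$.
These lie in the kernel of the nonzero functional $\partial$ on
$\Omega_{C(z,Y)/C}\otimes\LL$, so they are linearly dependent over $\LL$.
Take a shortest relation, with one coefficient $1$, and apply the Lie
derivative. This shows that its coefficients lie in $C$.

Hence $\theta=\sum\theta_kx_k$, with the $\theta_k$ independent over $\LL$
and the $x_k$ a basis of a proper $C$-subspace $\mathfrak h$ of
$\operatorname{Lie}G$. The equation for $d\theta$ shows that $\mathfrak h$ is
a subalgebra. Its algebraic hull has the same derived algebra, so the hull
is proper too.
\end{proof}

We return to characteristic $\ell$, and assume $\ell>n$. Then
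$z\notin\cM(\bar\FF_\ell)$. Otherwise $\An_n$ would act on $\rf$ by M\"obius
transformations, and the stabilizer $\An_{n-1}$ of a root would be cyclic,
its order being prime to $\ell$. So $L$ has a derivation $\partial$ with
$\partial z\neq0$.

Consider an increasing flag in $H_i$. Let $\Omega^c$ be the subspace that
$\Omega_i$ induces on its $c$-th graded piece, of dimension $a_c$ and
codimension $b_c$ there. Put $s=\sum_{c<c'}a_cb_{c'}$. By a
\emph{constraint} we mean one of the following data, all horizontal for
$\nabla_\partial$.
\begin{enumerate}
\item[(1)] A flag in $H_i$. Its \emph{weight} is $s$.
\item[(2)] A flag in $H_i$, with nondegenerate symmetric forms on the graded
pieces. Its weight is $s+\sum_c\rho_c(\rho_c+1)/2$, where $\rho_c$ is the
dimension of the radical of $\Omega^c$.
\item[(3)] Flags in $H_i$ and $H_j$, with isomorphisms matching their graded
pieces in some order. Its weight is $s+s'+\tau$. Here primes refer to
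$H_j$, and $\tau$ is the sum of
$\dim(\Omega^c\cap\Omega'^c)\cdot\codim(\Omega^c+\Omega'^c)$ over the
matched pieces.
\end{enumerate}
In each case the weight is the codimension, in a Grassmannian or a product
of two, of the locus where all the listed dimensions take their given
values. Indeed, $s$ is the codimension of the Schubert stratum. That stratum
is a fibration over the product of the Grassmannians of the graded pieces,
and the other terms are the codimensions of the usual degeneracy loci there.

\begin{prop}\label{prop:weight}
Fix $n$. The bounds below are uniform in $K$ and $f$.
\begin{enumerate}
\item[(i)] Fix $q$, and let $\ell$ be sufficiently large. If the indices
occurring in a family of constraints are all distinct up to sign, then its
total weight is at most $h-2$.
\item[(ii)] Given $\varepsilon>0$, there is $N$ such that for $\ell,q>N$ any
family of constraints of type {\rm(1)}, one on each $H_i$, has total weight
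less than $\varepsilon\varphi(q)$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a sequence of counterexamples with $\ell\to\infty$, and with
$q\to\infty$ in (ii). Form the ultraproduct of the differential fields
$(L,\partial)$ along a nonprincipal ultrafilter. Embed it in a
differentially closed field $\LL$ with constants $C$. This has characteristic
zero, and contains a point $z$ with $\partial z\neq0$. The group $\An_n$ acts
on the field generated over $\QQ$ by the limits of the roots, permuting them.
So every embedding $\QQ(z)\to\CC$ gives a point as in Proposition
\ref{prop:mono}.

In (i), we obtain constraints of total weight at least $h-1$ on modules
$H_{i_1},\dots,H_{i_t}$ over $\LL$. In (ii), at least
$\varepsilon\varphi(q)/h^2$ indices have positive weight. The number of
values of $(q-i)/q\in\FF_\ell$ at these indices tends to infinity. The
ultraproduct of these sets of values is therefore an uncountable subset of
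$C$. Choose $t=h-1$ algebraically independent elements $\mu_k$ in it. We
obtain constraints of positive weight on modules $\cH_{a_k,\mu_k}$, again of
total weight at least $h-1$.

Choose bases of the $\cH_{a_k,\mu_k}$ adapted to the Hodge submodules, and
choose fundamental solution matrices over $\LL$. Let $Y$ be their image in
$G=\mathrm{PGL}_h^t$. In the horizontal bases, the constraints are defined
over $C$. So $Y^{-1}$ moves a fixed point of a product of Grassmannians into
a $C$-subvariety of codimension at least $h-1$. As $G$ acts transitively on
this product,
\[ \trdeg_CC(z,Y)\leq(h-1)+\dim G-(h-1)=\dim G. \]

Let $\cV$ be a smooth dense open subset of the locus of $(z,Y)$ over $C$. On
$\cV$ the projective connection is gauge equivalent to $d+\theta$. By Lemma
\ref{lem:ax}, it reduces to a proper algebraic subgroup of $G$. All these
data descend to a countable algebraically closed field $C_1\subset C$. Embed
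$C_1(z,Y)$ in $\CC$. In (ii), do so in such a way that the
$e^{2\pi\sqrt{-1}\mu_k}$ are algebraically independent. The morphism
$\cV_\CC\to\cM_\CC$ is nonconstant, its image contains $z$, and its
monodromy is not dense. This contradicts Proposition \ref{prop:mono}.
\end{proof}

\section{The endomorphism algebra of $J^{(f,q)}$}
We show that the cases of Proposition \ref{prop:cases} do not occur. We use
the fact that a central simple $E$-algebra spanned by a finite group of order
prime to $\ell$ is split at the primes above $\ell$. This applies to $D$ in
cases (A) and (B) when $\ell>n$.

\begin{prop}\label{prop:easy}
If $q=2^r\geq4$, or if $q$ is odd and $\ell\equiv1\pmod q$, then
$\End^0(X)=E$.
\end{prop}
\begin{proof}
We work with $M$ over the Witt vectors of $\bar L$.

Let $p=2$. Lemma \ref{lem:two} excludes (C). By Proposition
\ref{prop:finite}, the only case left is $(n,q)=(5,4)$, with $D$ spanned by a
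$2$-group $Q$ that preserves $\psi$. This group acts absolutely irreducibly
on each $M_i[1/\ell]$ and has order prime to $\ell$. So its stable lattices
there are unique up to scaling. Choose stable lattices $N_1$ and $N_{-1}$
dual to each other. The relative lengths $x_i=[N_i:M_i]$ satisfy
$x_{-1}=-x_1$. We have $\Fr N_1=\ell^kN_\ell$ for some $k$, the index $\ell$
being read modulo $4$. By (D2), $4k=x_\ell+n_1-x_1$. Since $n_1=1$, the
right side is odd, a contradiction.

Let $q$ be odd and $\ell\equiv1\pmod q$. Each $M_i[1/\ell]$ is now an
isocrystal whose slopes add up to $n_i$. In case (C) we get
$n_i=n_{\sigma i}$ for all $i$. In case (B), $D$ is split above $\ell$, so
$M_i[1/\ell]$ is a sum of two isomorphic isocrystals and all $n_i$ are even.
In case (A), $D$ acts irreducibly, so all slopes equal $n_i/h$. The
idempotent $(1-g)/2\in D$ cuts out a subisocrystal of rank $2$, so $2n_i/h$ is
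an integer for all $i$. Each conclusion is false, by Lemma \ref{lem:num}(i)
or by the values of $n_i$ in (B).
\end{proof}

From now on $q$ is odd and $\ell>n$. Let $N$ be $\bigwedge^mM_i$ or
$\Hom(\bigwedge^mM_i,\bigwedge^mM_j)$. Its reduction has a Hodge filtration.
For $x\in N\setminus\ell N$, let $d(x)$ be the largest $d$ with
$\bar x\in\mathrm{Fil}^d$. By (D2), $\Fr$ carries a basis of $N$ adapted to
this filtration to a basis of the target module, each vector being multiplied
by $\ell$ to the power of its degree. This gives the following form of
Mazur's inequality:
\begin{equation}\label{eq:mazur}
 \Fr x=cx'\ \text{ with $x'$ primitive}\quad\Longrightarrow\quad
 v(c)\leq d(x).
\end{equation}

\begin{lem}\label{lem:AB}
In cases {\rm(A)} and {\rm(B)} there are constraints of type {\rm(1)}, one on
each $H_i$, with total weight at least $\Sigma$ and $2\varphi(q)/5$
respectively.
\end{lem}
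\begin{proof}
We have $D\otimes\QQ_\ell\cong\mathrm{Mat}_d(E\otimes\QQ_\ell)$, with $d=h$
or $d=2$. The diagonal idempotents split $M[1/\ell]$ into $d$ isomorphic
summands. Let $\bigoplus N_i$ be the sum of the first few, with $N_i$ of rank
$m$. Let $A_i^m\subset H_i$ be the reduction of $N_i\cap M_i$. It is
horizontal.

Let $x_i$ generate $\bigwedge^m(N_i\cap M_i)$, and write
$\Fr x_i=c_ix_{\ell i}$. The sum of the $v(c_i)$ is the valuation of the
determinant of $\Fr$ on $\bigoplus N_i$, which is $\frac mh\sum n_i$. Also
$d(x_i)=\dim(A_i^m\cap\Omega_i)$. By \eqref{eq:mazur},
\begin{equation}\label{eq:sub}
 \sum_{i\in I}\dim(A_i^m\cap\Omega_i)\geq\frac mh\sum_{i\in I}n_i .
\end{equation}

In case (A) the $A_i^m$ form a complete flag, whose weight is
$\sum_{m=1}^h\dim(A_i^m\cap\Omega_i)-n_i(n_i+1)/2$. Summing \eqref{eq:sub}
over $m$, the total weight is at least $\frac12\sum n_i(h-n_i)=\Sigma$.

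In case (B) the weight of $A_i^2$ is at least
$\dim(A_i^2\cap\Omega_i)-\max(0,n_i-2)$. The total is at least
$\varphi(q)-3\varphi(q)/5$.
\end{proof}

Consider case (C). Replacing $\sigma$ by $\sigma^{-1}$ if necessary, $u$ maps
$M_i[1/\ell]$ to $M_{\sigma i}[1/\ell]$. Let $A_c\subset H_i$ and
$A'_c\subset H_{\sigma i}$ be the reductions of
\[ M_i\cap\ell^cu^{-1}M_{\sigma i}\qquad\text{and}\qquad
   M_{\sigma i}\cap\ell^{-c}uM_i . \]
They form a decreasing and an increasing horizontal flag. The map
$\ell^{-c}u$ induces a horizontal isomorphism
$u_c:A_c/A_{c+1}\to A'_c/A'_{c-1}$. This is a constraint of type (3). Write
$s_i+s'_i+\tau_i$ for its weight.

\begin{lem}\label{lem:C}
We have $\sum_i(s_i+s'_i+\tau_i)\geq2\Sigma$ and
$\sum_i(s_i+s'_i)\geq c_0\varphi(q)$.
\end{lem}
\begin{proof}
Choose bases of $M_i$ and $M_{\sigma i}$ with $ue_k=\ell^{c_k}e'_k$ and
$c_1\leq\dots\leq c_h$. Let $x_i$ be the primitive element of
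$\Hom(\bigwedge^mM_i,\bigwedge^mM_{\sigma i})$ obtained by dividing
$\bigwedge^mu$ by a power of $\ell$. Since $u$ commutes with $\Fr$,
\eqref{eq:mazur} gives $\sum_id(x_i)\geq0$.

The reduction of $x_i$ is $\sum_J\bar e_J^*\otimes\bar e'_J$, where $J$ runs
over the $m$-element sets that minimize $\sum_{k\in J}c_k$. This expression
is unchanged if $(\bar e_k)$ and $(\bar e'_k)$ are replaced by any bases that
are adapted to the flags and matched by the $u_c$. Two subspaces of a graded
piece have a common adapted basis. So we may take these bases adapted to
$\Omega_i$ and $\Omega_{\sigma i}$ as well. Define
$\epsilon_k,\epsilon'_k\in\{0,1\}$ as in (D2). Within each graded piece,
arrange the pairs $(\epsilon_k,\epsilon'_k)$ in the order $(1,0)$, $(0,0)$,
$(1,1)$, $(0,1)$. Taking $J=\{1,\dots,m\}$ shows that
$d(x_i)\leq\sum_{k\leq m}(\epsilon'_k-\epsilon_k)$.

Let $\nu_{10}(\epsilon)$ count the pairs of positions where a $1$ precedes a
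$0$, and define $\nu_{01}(\epsilon)$ similarly. Then
\[ \sum_{m=1}^h\sum_{k\leq m}\epsilon_k=\frac{n_i(n_i+1)}2+\nu_{10}(\epsilon),
 \qquad \nu_{10}(\epsilon)+\nu_{01}(\epsilon)=n_in_{-i}. \]
Summing over $m$ and $i$, we get
$\sum_i(\nu_{01}(\epsilon)+\nu_{10}(\epsilon'))\geq2\Sigma$. Pairs of
positions in different graded pieces contribute $s_i+s'_i$ to the $i$-th term.
Pairs in the same piece contribute $\tau_i$, by our ordering. This proves the
first inequality.

Put $\Delta_i=|n_i-n_{\sigma i}|$. Then
\[ \tau_i\leq\min(n_i,n_{\sigma i})\min(n_{-i},n_{-\sigma i})
 =\tfrac12\big(n_in_{-i}+n_{\sigma i}n_{-\sigma i}-\Delta_i(h-\Delta_i)\big). \]
So $\sum(s_i+s'_i)\geq\frac12\sum\Delta_i(h-\Delta_i)$, and Lemma
\ref{lem:num}(i) applies.
\end{proof}

\begin{lem}\label{lem:orth}
In case {\rm(C)} with $\sigma=-1$, there are constraints of type {\rm(2)}, one
on each $H_i$, with total weight strictly greater than $\Sigma$.
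\end{lem}
\begin{proof}
We have $u^\dagger=eu$ with $e\in E$, and applying $\dagger$ again gives
$e=\pm1$. The form $b(x,y)=\psi(x,uy)$ is the trace of an $E$-bilinear form.
If $u^\dagger=u$, this is a $\Gamma$-invariant alternating form on $V$. A
primitive multiple of it reduces to a nonzero alternating form on
$T/\lambda T$, contrary to Lemma \ref{lem:tors}. So $b$ is symmetric.

Identify $H_{-i}$ with the dual of $H_i$. Then $A'_c=A_{c+1}^\perp$, and the
$u_c$ become nondegenerate symmetric forms. This gives a constraint of type
(2). We have $s'_i=s_i$ and $\tau_i=\sum_c\rho_c^2$, so its weight is
$\frac12(s_i+s'_i+\tau_i+\sum_c\rho_c)$. By Lemma \ref{lem:C}, it suffices to
show that some $\rho_c$ is nonzero for some $i$.

Suppose not. Then $M_i$ has a $b$-orthogonal basis adapted to $\Omega_i$. To
construct it, take the least $c$ with a nonzero graded piece. Split off a
vector $e$ with $v(b(e,e))=c$, chosen with $\bar e\in\Omega_i$ if
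$\Omega^c\neq0$. Then continue with its orthogonal complement.

For any orthogonal basis $(e_k)$ of $M_i$, put
\[ w_i\Big(\sum x_ke_k\Big)=\min_k\Big(v(x_k)+\tfrac12v(b(e_k,e_k))\Big). \]
This does not depend on the basis. Indeed, for two such bases,
$v(b(e_k,e'_j))$ is at least as large as both $v(b(e_k,e_k))$ and
$v(b(e'_j,e'_j))$, which gives inequalities in both directions. For an adapted
basis, (D2) and (D4) show that the $\ell^{-\epsilon_k}\Fr e_k$ form an
orthogonal basis of $M_{\ell i}$. Hence $w_{\ell i}(\Fr x)=w_i(x)+\frac12$.

All slopes of $X$ therefore equal $1/2$. So $X$ is isogenous to a power of a
supersingular elliptic curve, and $D$ has degree $h$ over $E$. This
contradicts $D=E$.
\end{proof}

\begin{prop}\label{prop:large}
There is $\ell_0(n)$ such that $\End^0(X)=E$ whenever $\ell>\ell_0(n)$ and $q$
is odd, except possibly when $q=3$ and $n\leq7$.
\end{prop}
\begin{proof}
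Suppose $\End^0(X)\neq E$. By Lemmas \ref{lem:num}(i), \ref{lem:AB} and
\ref{lem:C}, there are constraints of type (1), one on each $H_i$, with total
weight at least $\varepsilon\varphi(q)$. Here $\varepsilon>0$ is absolute. In
case (C) we take whichever of the two families of flags has larger total
weight. By Proposition \ref{prop:weight}(ii), $\ell$ or $q$ is bounded in terms
of $n$.

We may therefore fix $q$. By Proposition \ref{prop:weight}(i), it suffices to
find constraints of total weight greater than $h-2$ whose indices are distinct
up to sign. In the first three cases below, we keep the heavier constraint
from each pair $\{i,-i\}$.

In case (A) we get weight at least $\Sigma/2$. This exceeds $h-2$ by Lemma
\ref{lem:num}(ii), since Proposition \ref{prop:finite}(ii) excludes
$(5,5)$, $(8,3)$ and $(9,3)$. In case (B) we get at least
$\varphi(q)/5\geq4>h-2$. In case (C) with $\sigma=-1$, Lemma \ref{lem:orth}
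gives weight greater than $\Sigma/2\geq h-2$.

Finally, let $\sigma$ have odd order, so that $q\geq7$. Color the edges of the
cycles of $\sigma$ on $I/\{\pm1\}$ with three colors, so that adjacent edges
differ. Each edge comes from two indices $\pm i$. This divides the constraints
of Lemma \ref{lem:C} into six families, each with indices distinct up to sign.
One of them has weight at least $\Sigma/3>h-2$.
\end{proof}

\begin{rem}\label{rem:seven}
For $(n,q)=(7,3)$ and large $\ell$, the same proof leaves only case (A). Then
$\ell\equiv2\pmod3$ by Proposition \ref{prop:easy}. So $E\otimes\QQ_\ell$ is a
field, and $D$ forces all slopes of $X$ to be equal. Thus $X$ is supersingular.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\ell_0(n)\geq3$. Each factor $J^{(f,p^i)}$ has endomorphism algebra
$\QQ(\zeta_{p^i})$. This follows from \cite{Z04} if $p^i=2$, and from
Propositions \ref{prop:easy} and \ref{prop:large} otherwise. These fields are
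distinct, so the factors are simple and pairwise nonisogenous. Their product is
isogenous to $J(C_{f,q})$.
\end{proof}

\section{The exceptional cases}
It suffices to prove Theorem \ref{thm:ex} for $n=6$. Indeed $q\mid6$, so
adjoining a root and moving it to infinity gives the same curve with a quintic
whose Galois group is $\An_5$.

\begin{proof}[Proof of Theorem \ref{thm:ex} for $(q,\ell)=(2,3)$]
Take $f=x^6+t_2x^3+t_1x+t_0$ over $\bar\FF_3(t_0,t_1,t_2)$. This family of
curves is well known; see \cite{Howe}. Its Cartier--Manin matrix is
$\left(\begin{smallmatrix}0&t_1\\0&0\end{smallmatrix}\right)$, so the Jacobian
is a supersingular abelian surface.

Three distinct roots cannot have sum zero, since $f$ has no factor $x^3-ax-b$
with $a\neq0$. Any other three distinct elements determine the $t_j$ by a
nonsingular linear system. So the variety of ordered triples of roots is
irreducible, and $\Gal(f)$ is triply transitive. The discriminant $\pm t_1^6$
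is a square, so $\Gal(f)=\An_6$.
\end{proof}

\begin{rem}
The same argument shows that $f=x^5+t_2x^4+t_1x+t_0$ is triply transitive in
characteristic $2$, so $\Gal(f)\supseteq\An_5$. The curve $y^5=f(x)$ is a form
of the Hermitian quintic, which is supersingular. Hence the conclusion of
Theorem \ref{thm:main} also fails for $(n,q,\ell)=(5,5,2)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:ex} for $q=3$]
Here $E=\QQ(\sqrt{-3})$, and $\ell$ is inert in $E$. Let $B\supset E$ be the
quaternion algebra over $\QQ$ ramified at $2$ and $\infty$. We construct a
Jacobian with an action of $B$.

\emph{Step 1: a family over $\CC$.} Choose pure quaternions $b_1,b_2$ of norms
$2$ and $2\ell$. On $U=B^2$ put
$\psi(x,y)=\sum_k\operatorname{trd}(x_kb_k\bar y_k)$, and write
$\psi=\Tr_{E/\QQ}(\phi/\sqrt{-3})$ with $\phi$ Hermitian. In the basis $1,j$
with $j^2=-2$, the $k$-th summand of $\phi$ has determinant
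$-6\operatorname{nrd}(b_k)$. So $\phi$ has signature $(2,2)$, and its
determinant is $\ell$ modulo norms.

The $B$-linear isometries form an orthogonal group of degree $4$ and
discriminant $\ell$. By \cite[\S15.B]{KMRT}, its spin group is
$G=\mathrm{Res}_{F/\QQ}\mathrm{SL}_1(Q)$. Here $F=\QQ(\sqrt\ell)$, and $Q$ is a
quaternion algebra over $F$ with corestriction $B$. Thus $Q$ ramifies at exactly
one real place. It splits at the unique primes of $F$ above $3$ and $\ell$.

Choose an $\O$-lattice $\Lambda\subset U$ and compact open subgroups
$G_v\subset G(\QQ_v)$ stabilizing it, as follows.
\begin{itemize}
\item For $v\nmid3\ell$, take $\Lambda_v$ self-dual, with $G_v$ its stabilizer.
This is possible by the value of the determinant.
\item At $3$ the algebra $B$ splits. So $\phi$ is the Hermitian extension of a
quadratic space over $\QQ_3$ whose discriminant $\ell$ is a nonsquare unit. This
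space is similar to a unimodular one, and $3$ is a norm. We get a self-dual
$\Lambda_3$, and a group $G_3$ acting on $\Lambda_3/\lambda\Lambda_3$ through
$\Omega_4^-(\FF_3)\cong\An_6$, irreducibly.
\item Take $G_\ell=\mathrm{SL}_2(\O_F\otimes\ZZ_\ell)$, and let $\Lambda_\ell$ be
a maximal $G_\ell$-stable integral lattice. Then
$\ell\Lambda_\ell^\vee\subset\Lambda_\ell$, and $\Lambda_\ell^\vee/\Lambda_\ell$
has odd length. If this length is $3$, replace $(\Lambda_\ell,\psi)$ by
$(\Lambda_\ell^\vee,\ell\psi)$. We may thus assume that it is $1$.
\end{itemize}
By strong approximation, $\Delta=G(\QQ)\cap\prod G_v$ maps onto $\An_6$. Let
$\Delta'$ be the kernel. The upper half plane $\HH$ parametrizes the $B$-linear
complex structures on $U\otimes\mathbb R$ polarized by $\psi$. Put
$S=\Delta\backslash\HH$ and $S'=\Delta'\backslash\HH$.

Over $\CC(S)$ we get an abelian fourfold $X_1$ with $B\subset\End^0(X_1)$. It has
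an $\O$-action of signature $(2,2)$ and a polarization of degree $\ell^2$. The
field generated by $X_1[\lambda]$ is $\CC(S')$, with Galois group $\An_6$. The
curve $S'$ is compact, and has genus at least $2$ because $\An_6$ acts faithfully
on it.

\emph{Step 2: reduction.} Identify $\CC$ with $\bar\QQ_\ell$. A Shimura curve for
$Q$ has good reduction at the prime above $\ell$ if its level is maximal there
and small enough elsewhere \cite{Car}. By Chevalley's theorem on congruence
subgroups of units, a component of such a curve dominates $S'$. So $S'$ has good
reduction as well \cite[Corollary 4.10]{LL}, over a sufficiently large finite
extension $k_0$ of the completion of $\QQ_\ell^{\rm nr}$. The group $\An_6$ acts
faithfully on the special fiber.

The special fiber defines a discrete valuation on $k_0(S)$. At this valuation
$X_1[\lambda]$ is unramified, with residual Galois group $\An_6$. Inertia acts on
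$X_1[3]$ through a $3$-group. After enlarging $k_0$ it acts trivially, by
Abhyankar's lemma. So $X_1$ is semistable, by Raynaud's criterion. The toric part
of the reduction gives a proper Galois submodule of $X_1[\lambda]$, so it is zero.
Thus $X_1$ has good reduction $X_0$. Let $K$ be the maximal solvable extension of
the perfect closure of the residue field. The Galois image on $X_0[\lambda]$ over
$K$ is still $\An_6$.

\emph{Step 3: changing the signature.} The kernel of the polarization of $X_0$ is
self-dual of order $\ell^2$. If it had a nonzero geometric point, it would be
\'etale, because $\O/\ell=\FF_{\ell^2}$ acts on it. This contradicts self-duality.
So it is local-local, and it contains an $\O$-stable copy of $\alpha_\ell$ over
$K$.

A subgroup scheme of prime order is isotropic, so $X=X_0/\alpha_\ell$ is
principally polarized. Its Dieudonn\'e module has colength one in that of $X_0$,
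and differs from it in only one eigenspace. Hence $X$ has signature $(1,3)$ or
$(3,1)$.

\emph{Step 4: $X$ is a Jacobian.} The moduli problem of principally polarized
abelian varieties with such an $\O$-action is smooth at $\ell$. So $X_{\bar K}$
lifts to characteristic zero. There is only one unimodular Hermitian $\O$-lattice
of signature $(1,3)$ \cite[\S7]{ACT}. The complex abelian varieties in question
therefore form an irreducible threefold, in which the Jacobians of the curves
$y^3=(\text{sextic})$ are dense. The locus of products of Jacobians is closed, so
it contains $X_{\bar K}$.

The automorphism $\zeta_3$ preserves each indecomposable factor, since
$1+\zeta_3+\zeta_3^2=0$. There are at most four factors, and $\Gal(K)$ permutes the
corresponding summands of $X[\lambda]$. The group $\An_6$ acts irreducibly and has
no subgroup of index $2$, $3$ or $4$. So there is only one factor.

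We apply the precise form of Torelli's theorem \cite{Serre}. As $K$ has no
quadratic extension, $X=J(C)$ for a curve $C$ of genus $4$ over $K$, and $\zeta_3$
comes from an automorphism of $C$ of order $3$. The quotient has genus zero, hence
is $\mathbb P^1_K$, and there are six branch points. Their local monodromies are
equal, since the only alternative gives signature $(2,2)$. So $C=C_{f,3}$ with $f$
a sextic over $K$. By Lemma \ref{lem:tors}, $\Gal(f)$ maps onto $\An_6$, so
$\Gal(f)=\An_6$. Finally, $B\subset\End^0(J(C_{f,3}))$.
\end{proof}

\end{document}
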